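# Stellar Oscillations in Tensor-Vector-Scalar Theory without the Cowling Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonradial oscillations of neutron stars in Tensor-Vector-Scalar (TeVeS) theory have so far been computed with some or all of the gravitational fields frozen. We perturb the fluid, the metric, the vector and the scalar together, in Bekenstein's theory and in its Einstein-aether generalization, and derive a variational principle for the growth rate in each multipole $\ell\ge2$. In Bekenstein's theory every static barotropic star is unstable in all these multipoles, at a rate bounded below by an explicit multiple of $M/R^2$. For the published maximum-mass models the $e$-folding time is at most $0.11$–$0.16$ ms. For the generalized theory we give an explicit condition that guarantees stability against all perturbations with $\ell\ge2$. The coupling that it requires scales as the square of the compactness, and this scaling is optimal. We also show that the Cowling spectrum depends on only one combination of the couplings, so it cannot establish the existence of the scalar field.

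## I. INTRODUCTION

The oscillation frequencies of a neutron star depend on the law of gravity as well as on dense matter. Gravitational-wave asteroseismology [1] can therefore test gravity in the strong-field regime. Such a test presupposes that the star is stable, and a calculation that freezes the gravitational fields cannot decide this.

TeVeS was introduced by Bekenstein [2] as a relativistic version of Modified Newtonian Dynamics. Its static stars were constructed by Lasky, Sotani and Giannios [3]. Sotani [4] computed their $f$ and $p$ modes in the Cowling approximation. He found $f$-mode frequencies up to about 20% above those of general relativity (GR), and attributed the difference to the scalar field. Later studies treated axial $w$ modes with the vector perturbation omitted [5], and toroidal and torsional oscillations [6].

The work closest to ours is that of Seifert [7], who showed by a WKB analysis that the static *vacuum* solution is unstable to *spherical* perturbations. This instability, and the caustics found in Ref. [8], motivated a generalized theory with the Einstein-aether vector action [8,9]. Lasky [10] showed that it has the same static stars and Cowling spectra as the original theory, and left its stability open. TeVeS has since been strongly constrained by GW170817 [11], but Einstein-aether theory, which our calculation includes, remains viable. We know of no treatment of the full nonradial stellar problem in any of these theories.

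In this article we treat that problem analytically. We split the energy into parts that are odd and even under time reversal, as Prabhu, Schiffrin and Wald did in GR [12]. There the kinetic part is positive and the potential part decides stability. In TeVeS the roles turn out to be reversed. We also use the convexity argument of Laval, Mercier and Pellat [13], and maximal slicing, which Garfinkle and Jacobson applied to the aether energy [14].

Section II describes the theory and the stellar models. The perturbation equations and their energy are derived in Sec. III, the consequences for the spectrum follow in Sec. IV, and Sec. V concludes. We set $c=1$, keep the bare gravitational constant $G$, and use the signature $(-,+,+,+)$. Brackets on indices include a factor $1/2$.

## II. STELLAR MODELS IN TEVES

### A. TeVeS

The fields are an Einstein metric $g_{\mu\nu}$, a unit timelike vector $\mathcal U^\mu$ and a scalar $\varphi$. Matter couples to $\tilde g_{\mu\nu}=e^{-2\varphi}g_{\mu\nu}-2\,\mathcal U_\mu\mathcal U_\nu\sinh2\varphi$. As in Refs. [3,4], we take the strong-field limit, in which Bekenstein's function $\mu$ equals one. The action is

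$$
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\Big[R_g-c_+\theta_{\mu\nu}\theta^{\mu\nu}-c_2\theta^2-c_\omega\omega_{\mu\nu}\omega^{\mu\nu}+Ka_\mu a^\mu-b\,(g^{\mu\nu}-\mathcal U^\mu\mathcal U^\nu)\varphi_{,\mu}\varphi_{,\nu}\Big]+S_m[\tilde g].\tag{2.1}
$$

Here $b=8\pi/k$, and $\theta_{\mu\nu}$, $\omega_{\mu\nu}$, $a_\mu$ are the expansion tensor, twist and acceleration of $\mathcal U^\mu$. In Einstein-aether notation, $c_+=c_1+c_3$, $c_\omega=c_1-c_3$ and $K=c_1+c_4$. Bekenstein's theory is the case

$$c_+=c_2=0,\qquad c_\omega=2K .$$

We assume $k>0$, $0<K<2$, $c_\omega>0$, $c_2\ge0$ and $0\le c_+<1$, and define

$$
\kappa=1-\frac K2,\qquad \alpha=\frac1\kappa+\frac k{4\pi},\qquad K_*=K+\frac{k\kappa^2}{2\pi}.\tag{2.2}
$$

The matter is a barotropic fluid with baryon density $\tilde n$, energy density $\tilde\rho(\tilde n)$ and pressure $\tilde P\ge0$. We require $d\tilde P/d\tilde\rho>0$ inside the star and $\tilde\rho\to0$ at its surface. The polytropes of Ref. [4] are of this kind.

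In coordinates comoving with the vector field, any configuration can be written as

$$
ds^2=-N^2(dt+A_idx^i)^2+h_{ij}dx^idx^j,\qquad \mathcal U=N^{-1}\partial_t,\qquad N=e^\psi,\qquad h_{ij}=N^{-2}\gamma_{ij}.\tag{2.3}
$$

The physical metric has the same form and the same $A_i$ and $\gamma_{ij}$, with $\psi$ replaced by $\Phi=\psi+\varphi$.

We write $\int_h=\int d^3x\,N\sqrt h$, with contractions and the derivative $D_i$ taken with $h$. Likewise $\int_\gamma=\int d^3x\sqrt\gamma$, with contractions, $\nabla_i$ and $\Delta$ taken with $\gamma$. For covectors the two conventions give the same inner product, $\langle A,A\rangle=\int_h|A|^2=\int_\gamma|A|^2$.

### B. Equilibrium equations

For static fields with $A_i=0$, the Lagrangian is $-E/16\pi G$, where

$$
E=\int_\gamma\Big[-R_\gamma+2\kappa|\nabla\psi|^2+b|\nabla\varphi|^2+16\pi G\,e^{-2\Phi}\tilde\rho(\tilde n)\Big].\tag{2.4}
$$

Varying the fluid at fixed baryon number shows that its chemical potential is $\mu_0e^{-\Phi}$, with $\mu_0$ constant. Regard $\tilde P$ as a function of the chemical potential, extended by zero outside the star, and put $w=-8\pi Ge^{-2\Phi}\tilde P(\mu_0e^{-\Phi})$. The remaining equations are

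$$
2\kappa\Delta\psi=b\Delta\varphi=8\pi Ge^{-2\Phi}(\tilde\rho+3\tilde P),\qquad
R^\gamma_{ij}=2\kappa\,\psi_{,i}\psi_{,j}+b\,\varphi_{,i}\varphi_{,j}+2w\gamma_{ij}.\tag{2.5}
$$

At infinity, $\psi\to0$ and $\varphi\to\varphi_c$.

The combination $\Sigma=2\kappa\psi-b\varphi$ is bounded and harmonic, hence constant. With $\Psi=\Phi/\sqrt\alpha$ we have the identity

$$
2\kappa|\nabla\psi|^2+b|\nabla\varphi|^2=2|\nabla\Psi|^2+\frac{|\nabla\Sigma|^2}{2\kappa+b}.\tag{2.6}
$$

The star is therefore a critical point of

$$
E_0=\int_\gamma\big[-R_\gamma+2|\nabla\Psi|^2+2w\big].\tag{2.7}
$$

Write $\gamma=dx^2+r(x)^2d\Omega^2$, and let a prime denote $d/dx$. Note that $r$ is the area radius of $\gamma$. With $H=r'/r$, the equations of stellar structure are

$$
r'^2=1+r^2(\Psi'^2-w),\qquad r''=-r(\Psi'^2+w),\qquad (r^2\Psi')'=\tfrac12r^2w_\Psi,\qquad H'=-2\Psi'^2-r^{-2}.\tag{2.8}
$$

Thus $r'\ge1$, and $\Psi'>0$ for $x>0$. Also $\psi'=\Phi'/\alpha\kappa$ and $\varphi'=2\kappa\psi'/b$, so that $K\psi'^2+b\varphi'^2=K_*\psi'^2$.

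We shall need one more inequality. Let $j=r'-\kappa r\psi'$. Equations (2.5) and (2.8) give $\kappa\Delta\psi\ge-3w/2$ and $-r^2w\le r'^2-1-\kappa^2r^2\psi'^2$. Hence

$$
rj'\le-\tfrac12r^2w-(r'^2-1)+\kappa rr'\psi'\le\tfrac12(1-j^2).
$$

Since $j(0)=1$, it follows that

$$
r'-\kappa r\psi'\le1 .\tag{2.9}
$$

### C. Neutron star models and the Cowling spectrum

The physical metric is fixed by $\gamma$ and $\Phi$, and the couplings enter Eq. (2.7) only through $\alpha$. The constant $\varphi_c$ is removed by the rescaling $\Phi\to\Phi-\varphi_c$, $\gamma\to e^{-2\varphi_c}\gamma$, $t\to e^{\varphi_c}t$. The Cowling equations involve only the fluid and the physical metric.

Consequently, *for given $G$, equation of state and central density, the physical star and its whole Cowling spectrum depend on $(k,K,\varphi_c)$ only through $\alpha$.* They coincide with those of an Einstein-aether star [15], which has no scalar field, with $K_{\rm eff}=2(1-1/\alpha)$. For example, $(k,K)=(0.03,0.5)$ corresponds to $K_{\rm eff}=0.503$.

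This explains the weak dependence on $k$ and $\varphi_c$ found numerically in Ref. [3]. It also shows that the frequency shifts of Ref. [4] are no evidence for a scalar field.

## III. PERTURBATION EQUATIONS WITHOUT THE COWLING APPROXIMATION

### A. Second-order action

The perturbation consists of $A_i$ and $q=(\delta h_{ij},\delta\psi,\delta\varphi,\xi^i)$, where $\xi^i$ is the fluid displacement. The background fields are denoted collectively by $q_0$.

We consider multipoles $\ell\ge2$ and put $L=\ell(\ell+1)$. Perturbations are regular at the center. They and their time derivatives are $O(r^{-2})$ at infinity, and each spatial derivative gains one power. Statements about evolution refer to solutions regular enough for the energy identities below; we do not study well-posedness.

Define

$$
\theta_{ij}=\frac{\delta\dot h_{ij}}{2N},\quad F_{ij}=2\partial_{[i}A_{j]},\quad\omega_{ij}=\tfrac12NF_{ij},\quad B^i=N^2h^{ij}A_j,\quad S_{ij}=\frac{D_{(i}B_{j)}}N,
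$$

and $m=16\pi Ge^{-2\varphi}(\tilde\rho+\tilde P)$. From now on $a_i=\partial_i\psi$ is the background acceleration. The action has four contributions.

1. The metric (2.3) has shift $-B^i$ at first order, so its extrinsic curvature is $\mathcal K_{ij}=\theta_{ij}+S_{ij}$. The Einstein–Hilbert terms with time derivatives follow from $\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2$. Those quadratic in $A_i$ contain no time derivative, and so equal the term $\int_h\omega_{ij}\omega^{ij}$ of the stationary reduction.
2. The exact acceleration is $\partial_i\psi-A_i\dot\psi-\dot A_i$. We integrate the term linear in $\dot A_i$ by parts in time.
3. The scalar Lagrangian is $-b\,(|\partial\varphi-A\dot\varphi|^2-2\dot\varphi^2/N^2)$.
4. At fixed coordinate density of baryons, the fluid motion multiplies $\tilde n$ by $1+A_i\dot\xi^i-e^{-4\varphi}|\dot\xi|_h^2/2N^2$.

Their sum is $16\pi G$ times the second-order Lagrangian:

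$$
L_2=T(\dot q)-Q(q)+2\langle A,X\dot q\rangle+K\langle\dot A,\dot A\rangle-\langle A,\Omega A\rangle .\tag{3.1}
$$

Here $Q$ is the second-order part of $E$, $\langle A,\Omega A\rangle=(c_\omega-1)\int_h\omega_{ij}\omega^{ij}$, and

$$
T(\dot q)=\int_h\Big[(1-c_+)\theta_{ij}\theta^{ij}-(1+c_2)\theta^2+\frac{2b\,\delta\dot\varphi^2}{N^2}+\frac{m\,e^{-4\varphi}|\dot\xi|^2}{2N^2}\Big],\tag{3.2}
$$

$$
2\langle A,X\dot q\rangle=\int_h\Big\{2(\theta^{ij}-\theta h^{ij})S_{ij}+2KA_i\big[D^i\delta\dot\psi+N\theta a^i-2N\theta^{ij}a_j\big]+2b\,(A\cdot D\varphi)\,\delta\dot\varphi-mA_i\dot\xi^i\Big\}.\tag{3.3}
$$

We use the same letters for quadratic forms, their bilinear forms and their operators. The perturbation equations are then

$$
T\ddot q+X^\dagger\dot A+Qq=0,\qquad K\ddot A-X\dot q+\Omega A=0 .\tag{3.4}
$$

The Cowling approximation keeps only the $\xi$ component of the first equation and sets all other variables to zero.

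There are two constraints. Let $\hat u$ be the perturbation with $\delta\psi=u$ and $\delta h_{ij}=\delta\varphi=\xi^i=0$. The $\delta\psi$ component of Eq. (3.4) is the Hamiltonian constraint,

$$
Q(q,\hat u)+K\langle\nabla u,\dot A\rangle=0\quad\text{for all }u.\tag{3.5}
$$

The three equations lost by setting $\mathcal U^i=0$ are recovered by undoing that gauge choice. This replaces $\dot q$ by $\dot q+\mathcal L_\beta q_0$, where $\mathcal L_\beta q_0$ has fluid component $-\beta^i$. Varying $\beta^i$ gives the momentum constraint,

$$
T(\dot q,\mathcal L_\beta q_0)+\langle A,X\mathcal L_\beta q_0\rangle=0\quad\text{for all }\beta.\tag{3.6}
$$

It is preserved by Eq. (3.4), because $Q\mathcal L_\beta q_0=0$.

The conserved energy is $\mathcal T+\mathcal V$, where

$$
\mathcal T=T(\dot q)+\langle A,\Omega A\rangle,\qquad \mathcal V=Q(q)+K\langle\dot A,\dot A\rangle .\tag{3.7}
$$

The kinetic energy $\mathcal T$ contains the variables that are odd under time reversal, and the potential energy $\mathcal V$ contains the even ones.

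A change of time coordinate acts as $A\to A+\nabla\chi$, $\delta\psi\to\delta\psi+\dot\chi$, and leaves $\mathcal T$ unchanged. At fixed $h_{ij}$, $E$ is linear in $N$ except for the term $-K\int\!\sqrt h\,|DN|^2/N$. Hence $Q(\hat u)=-K\langle\nabla u,\nabla u\rangle$, and Eq. (3.5) gives

$$
\mathcal V=Q(q+\hat u)+K\langle\dot A+\nabla u,\dot A+\nabla u\rangle\quad\text{for every }u.\tag{3.8}
$$

Thus $\mathcal V$ is gauge invariant too.

### B. Potential energy

Convexity of $\tilde\rho(\tilde n)$ gives $\tilde\rho-\tilde\mu\tilde n\ge-\tilde P(\tilde\mu)$ for every $\tilde\mu$. Take $\tilde\mu=\mu_0e^{-\Phi}$, and use baryon conservation and Eq. (2.6). We find $E\ge E_0+\text{const}$, with equality on the background. Therefore $Q\ge Q_0$, where $Q_0$ is the second-order part of $E_0$.

By Eq. (3.8), it suffices to find one $u$ with $Q_0(q+\hat u)\ge0$. The reduction below follows the method used for nonspherical fluctuations of Euclidean bounces [16]. The form $Q_0$ is invariant under spatial diffeomorphisms, so we may use the Regge–Wheeler gauge for $\gamma$. Let $I,J$ be angular indices.

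For axial perturbations only $\delta\gamma_{xI}=n_I$ remains, and it is divergence free on the spheres. It acts as a shift between neighboring spheres, so $Q_0$ is the integral of the square of its symmetrized angular derivative. Hence $Q_0\ge0$.

For polar perturbations take $\gamma=(1+f)^2dx^2+(r+y)^2d\Omega^2$ and $\delta\Psi=z$. The Gauss–Codazzi decomposition gives

$$
E_0=2\!\int\! dx\,d\Omega\,\Big\{-(1+f)\big[1-\Delta_\Omega\ln(r+y)\big]+\frac{(r+y)^2\Psi'^2-(r'+y')^2}{1+f}+(1+f)\big[|\nabla_\Omega\Psi|^2+(r+y)^2w\big]\Big\},
$$

where $\Psi$ is the perturbed field. Let $f,y,z$ be proportional to a real normalized harmonic $Y_{\ell m}$. At second order, the angular derivatives contribute $L(z^2-fy/r)$ to the braces.

The other terms are those of the spherical problem, and are invariant under reparametrization of $x$. They therefore depend only on

$$
\hat f=f-\eta',\qquad \zeta=z-\Psi'\eta,\qquad\text{where }\eta=y/r',
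$$

and can be evaluated at $y=0$. Put $J=2\Psi'\zeta-H\hat f$. Integrating the term $-H\eta\eta'$ by parts with Eq. (2.8), we obtain

$$
\tfrac12Q_0=\int dx\Big[-(r'^2-r^2\Psi'^2)\hat f^2+r^2\hat f(w_\Psi\zeta-2\Psi'\zeta')+r^2\zeta'^2+\tfrac12r^2w_{\Psi\Psi}\zeta^2+L\Big(\zeta^2+\eta J-\frac{\eta^2}{2r^2}\Big)\Big].
$$

The coefficient $w_{\Psi\Psi}$ is integrable across the surface, since the density is monotonic.

Now $\eta J-\eta^2/2r^2=\tfrac12r^2(J^2-C^2)$, where

$$
C=J-\eta/r^2=(y/r)'-Hf+2\Psi'z .
$$

Equation (2.8) also gives

$$
w_\Psi=2\Psi''+4H\Psi',\qquad \frac{(r^2\Psi'')'}{\Psi'}=\tfrac12r^2w_{\Psi\Psi}+4r^2\Psi'^2+2 .
$$

With these relations and one more integration by parts,

$$
\tfrac12Q_0=\int dx\Big[r^2\Big(\Psi'\hat f-\zeta'+\frac{\Psi''}{\Psi'}\zeta\Big)^2+(L-2)\big(\zeta^2+\tfrac12r^2J^2\big)-\tfrac12Lr^2C^2\Big].\tag{3.9}
$$

Adding $\hat u$ shifts $(f,y,z)$ by $(u,\,ru,\,u/\sqrt\alpha)$, and so shifts $C$ by $u'-(H-2\Phi'/\alpha)u$. The choice

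$$
u=re^{-2\Phi/\alpha}\int_x^\infty r^{-1}e^{2\Phi/\alpha}\,C\,dx
$$

removes the only negative term in Eq. (3.9). This $u$ is $O(r^{-2})$ at infinity. At the center it is bounded, with gradient at most $O(1/r)$, as are the Regge–Wheeler variables. All boundary terms therefore vanish, and

$$
\mathcal V\ge0\qquad\text{for every star and every }\ell\ge2 .\tag{3.10}
$$

We also need the case of equality. Choose the gauge $\nabla\cdot\dot A=0$. By Eq. (3.5), $\delta\psi$ then maximizes $Q$ with the other variables fixed. We have just shown that this maximum is a nonnegative quadratic form in those variables. Hence $\mathcal V=0$ implies $\dot A=0$ and $Qq=0$, and Eq. (3.4) gives $T\ddot q=0$.

### C. Kinetic energy

Setting $\beta=B$ in Eq. (3.6) gives

$$
T(\dot q)=T(\dot q+\mathcal L_Bq_0)-T(\mathcal L_Bq_0)+2\langle A,X\mathcal L_Bq_0\rangle .\tag{3.11}
$$

The velocities $(\theta_{ij},\delta\dot\psi,\delta\dot\varphi,\dot\xi)$ belonging to $\mathcal L_Bq_0$ are $(S_{ij},\,B\cdot a,\,B\cdot D\varphi,\,-B)$. Let $v_i=NA_i$. In the last two terms of Eq. (3.11) the scalar contributions cancel. What remains is

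$$
\int_h\Big\{(S_{ij}S^{ij}-S^2)+c_+S_{ij}S^{ij}+c_2S^2+2K\Xi+m\big(1-\tfrac12e^{-4\varphi}\big)v^2\Big\},
$$

where $\Xi=N^{-2}\big[B^iB^jD_ia_j-\tfrac12a\cdot D|B|^2+(D\cdot B)(a\cdot B)\big]$.

Integration by parts and the relation $D_{[i}B_{j]}=N\omega_{ij}+2a_{[i}B_{j]}$ give

$$
\begin{aligned}
\int_hN^{-2}(D\cdot B)(a\cdot B)&=\int_hN^{-2}\big[(a\cdot B)^2-B^iB^jD_ia_j-a^iB^jD_jB_i\big],\\
\int_hN^{-2}a^iB^jD_jB_i&=\int_h\big[2(a\cdot v)^2-\tfrac12(D\cdot a+3a^2)v^2-2\omega^{ij}a_iv_j\big].
\end{aligned}
$$

Using these, the Ricci identity and $D\cdot a+a^2=N^2\Delta\psi$, we find

$$
\begin{aligned}
\int_h\Xi&=\int_h\big[N^2\Delta\psi\,v^2-(a\cdot v)^2+2\omega^{ij}a_iv_j\big],\\
\int_h(S_{ij}S^{ij}-S^2-\omega_{ij}\omega^{ij})&=-\int_h\big[N^2\Delta\psi\,v^2+(R^h_{ij}-D_ia_j-a_ia_j)v^iv^j\big].
\end{aligned}
$$

The tensor in the last line equals $R^\gamma_{ij}-2\psi_{,i}\psi_{,j}+\gamma_{ij}\Delta\psi$. By Eq. (2.5), the last bracket is therefore

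$$(KN^2\Delta\psi+m/2)v^2-K(a\cdot v)^2+b(v\cdot D\varphi)^2 .$$

Collecting terms, with $d=N^{-1}\nabla\cdot(NA)$, we arrive at

$$
\begin{aligned}
\mathcal T={}&\int_h\Big[(1-c_+)\mathcal K_{ij}\mathcal K^{ij}-(1+c_2)\mathcal K^2+c_+S_{ij}S^{ij}+\frac{2b}{N^2}(\delta\dot\varphi+B\cdot D\varphi)^2\\
&\qquad+\frac{m\,e^{-4\varphi}}{2N^2}|\dot\xi-B|^2+\frac m2(1-e^{-4\varphi})v^2\Big]\\
&+\int_\gamma N^4\Big[c_2d^2+\frac{c_\omega}2|{\rm curl}\,A|^2+2K\psi'F_{xI}A^I-K_*\psi'^2A_x^2+K\Delta\psi\,|A|^2\Big].
\end{aligned}\tag{3.12}
$$

In Bekenstein's theory the last line equals $\int_h[2K|D_{[i}v_{j]}|^2+K(D\cdot a)v^2-b(v\cdot D\varphi)^2]$. The first two terms are the magnetic energy and the kinetic energy of charged dust, as expected from the known analogy for a unit Maxwell field [17]. Outside the star $D\cdot a=-a^2$, so this dust has negative density.

## IV. OSCILLATION SPECTRA

### A. Variational principle

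Let $\mathcal T_1$ and $\mathcal V_1$ be the energies of the time derivative of a solution. Their sum is conserved. Through Eq. (3.4), $\mathcal T_1$ is determined by the instantaneous data $(q,\dot A)$.

Differentiate $\mathcal V$ twice and use Eq. (3.4). The terms containing $X$ cancel, leaving

$$
\ddot{\mathcal V}=2(\mathcal V_1-\mathcal T_1),\qquad \dot{\mathcal V}^2\le4\mathcal V\mathcal V_1 .\tag{4.1}
$$

The inequality is the Cauchy–Schwarz inequality for the nonnegative form $\mathcal V$.

Suppose that some data satisfy Eq. (3.5) and have $\mathcal T_1=-\Gamma^2\mathcal V<0$. Complete them with $\dot q=A=0$. Then Eq. (3.6) holds and $\mathcal V_1(0)=0$. Energy conservation gives

$$\ddot{\mathcal V}=4\mathcal V_1+2\Gamma^2\mathcal V(0).$$

So $\vartheta=\ln[\mathcal V/\mathcal V(0)]$ obeys $\ddot\vartheta\ge2\Gamma^2e^{-\vartheta}$, with $\vartheta(0)=\dot\vartheta(0)=0$. Multiplying by $\dot\vartheta\ge0$ and integrating twice gives

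$$
\mathcal V(t)\ge\mathcal V(0)\cosh^2\Gamma t .\tag{4.2}
$$

Conversely, suppose that $-\mathcal T_1\le\Gamma^2\mathcal V$ for all data, with $\Gamma>0$. Then $\mathcal V_1\le\text{const}+\Gamma^2\mathcal V$, and Eq. (4.1) gives $\sqrt{\mathcal V}=O(e^{\Gamma t})$. Thus *exponential growth occurs in a multipole if and only if*

$$
\Gamma_\ell^2=\sup\,(-\mathcal T_1/\mathcal V)\tag{4.3}
$$

*is positive, and $\Gamma_\ell$ is then the supremum of the growth rates of $\sqrt{\mathcal V}$.* The supremum is over data that satisfy Eq. (3.5) and have $\mathcal V>0$.

For a mode proportional to $e^{\sigma t}$ with ${\rm Re}\,\sigma>0$, use the Hermitian versions of the forms. If $\mathcal V=0$, the end of Sec. III B shows that the mode is pure gauge. Otherwise its conserved energy must vanish, so $-\mathcal T_1=\mathcal V_1=|\sigma|^2\mathcal V$. Equation (4.1) becomes $({\rm Re}\,\sigma)^2=|\sigma|^2$. Hence *every growing mode has real $\sigma$, with $\sigma^2=-\mathcal T_1/\mathcal V$.*

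### B. Bekenstein's theory

Let $c_+=c_2=0$, with any $c_\omega$. Take $\delta\gamma_{ij}=\xi^i=0$, $\delta\psi=u$ and $\delta\varphi=p$, where $u$ and $p$ have compact support outside the star. Equation (3.5) reads

$$
K\nabla\cdot\dot A=2\kappa(\nabla\psi\cdot\nabla u-\Delta u)+b\nabla\varphi\cdot\nabla p .
$$

Since $\Delta\psi=\Delta\varphi=0$ there, it is solved exactly by

$$
K\dot A=-2\kappa\nabla u+Z,\qquad Z=2\kappa u\nabla\psi+bp\nabla\varphi .\tag{4.4}
$$

These data have

$$
\mathcal V=\int_\gamma\big[2\kappa|\nabla u|^2+b|\nabla p|^2+K|\dot A|^2\big].\tag{4.5}
$$

The fluid component of Eq. (3.4) gives $\ddot\xi=0$. The metric and scalar components give

$$
\begin{aligned}
\dot{\mathcal K}_{ij}-\dot{\mathcal K}h_{ij}&=N\big[2Z_{(i}\psi_{,j)}-\gamma_{ij}Z\cdot\nabla\psi\big]+Nb\big[2p_{,(i}\varphi_{,j)}-\gamma_{ij}\nabla p\cdot\nabla\varphi\big],\\
\ddot p+\dot B^i\varphi_{,i}&=\tfrac12N^4\big(\Delta p+\dot A\cdot\nabla\varphi\big),
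\end{aligned}\tag{4.6}
$$

with contractions on the right taken with $\gamma$. The terms in $\nabla u$ and $\dot A$ in the first equation have combined into $Z$.

For a fixed smooth bump function $s(x)$, choose

$$
p=\varepsilon^2s(x)\cos(x/\varepsilon)\,Y_{\ell m},\qquad u=\frac{Kp'}{2\kappa\varphi'} .
$$

As $\varepsilon\to0$ at fixed $\ell$, we have $\dot A_x=-p''/\varphi'+O(\varepsilon)$, which is of order one. The angular part of $\dot A$ is $O(\varepsilon)$. So is its curl, because

$$K\,{\rm curl}\,\dot A=2\kappa\nabla u\times\nabla\psi+b\nabla p\times\nabla\varphi$$

contains only angular derivatives of $u$ and $p$. Both right-hand sides of Eq. (4.6) are also $O(\varepsilon)$. Equations (3.12) and (4.5) therefore give

$$
\mathcal T_1=-K_*\int_\gamma N^4\psi'^2\dot A_x^2+O(\varepsilon),\qquad \mathcal V=\frac K\kappa\int_\gamma\dot A_x^2+O(\varepsilon).
$$

Concentrating $s$ near any exterior radius, we conclude that

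$$\Gamma_\ell^2\ge\frac{\kappa K_*}K\,N^4\psi'^2$$

at that radius.

Outside the star $r^2\Phi'=e^{\varphi_c}M$, where $M$ is the physical ADM mass in geometric units. At the surface $r/N=e^{\varphi_s}R$, where $R$ is the physical radius and $\varphi_s<\varphi_c$ is the surface value of the scalar. The time of a distant observer is $e^{\varphi_c}t$. Measured in that time,

$$
\boxed{\;\Gamma_\ell\ \ge\ \Gamma_s=\Lambda\,e^{-2\varphi_s}\frac M{R^2},\qquad\Lambda=\frac1\alpha\sqrt{\frac{K_*}{K\kappa}}\;}\tag{4.7}
$$

Thus *every static barotropic star in Bekenstein's theory is linearly unstable in every polar multipole $\ell\ge2$.* For each $\Gamma<\Gamma_s$ there are smooth, compactly supported data whose gauge-invariant energy $\mathcal V$ grows at least as fast as in Eq. (4.2).

Table I evaluates the bound for the models of Ref. [4]. The growth time is shorter than the period of any mode below 6 kHz. The Cowling approximation misses the instability because it sets $A_i=0$.

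**Table I.** Upper bound $1/\Gamma_s$ on the $e$-folding time, to two digits, for the maximum-mass models of Ref. [4] ($k=0.03$, $\varphi_c=0.003$). The entries follow from Eq. (4.7) and the columns $M_{\rm ADM}/R$ and $R$ of Tables I and II of that paper.

| $K$ | $\Lambda$ | EOS A [ms] | EOS II [ms] |
|---|---|---|---|
| 0.2 | 0.956 | 0.11 | 0.14 |
| 0.5 | 0.867 | 0.11 | 0.14 |
| 1.0 | 0.707 | 0.11 | 0.15 |
| 1.5 | 0.500 | 0.12 | 0.15 |
| 1.9 | 0.224 | 0.12 | 0.16 |

### C. Generalized theory

We now restore $c_2$ and $c_+$. Assume $\varphi\ge0$ in the star, which is Bekenstein's causality condition and holds for the models of Table I. Define

$$
\lambda=\sup_x r\psi'
$$

and assume $\lambda\le4/3$. This number is the largest product of area radius and proper acceleration in the Einstein frame. In GR the surface value of $r\psi'$ is $(M/R)(1-2M/R)^{-1/2}$, which is $0.40$ for $M/R=0.27$ and $4/3$ at the Buchdahl limit.

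At a given instant, choose $\chi$ so that $\mathcal K=0$. This requires solving the uniformly elliptic equation $N^2\nabla\cdot(N\nabla\chi)=-\mathcal K$, and leaves $A=O(1/r)$. The first integral in Eq. (3.12) is then nonnegative, as is the term with $\Delta\psi$. It remains to control the two terms that contain $\psi'$.

Write $\|\cdot\|^2=\int_\gamma N^4|\cdot|^2$ and $\mathcal D^2=\|d\|^2+\|{\rm curl}\,A\|^2$. For a polar field put $A_x=A_1Y_{\ell m}$ and $A_I=A_2\partial_IY_{\ell m}$. Then

$$
d=A_1'+(2H+\psi')A_1-LA_2/r^2,\qquad \|{\rm curl}\,A\|^2=L\int dx\,N^4e_1^2,\qquad e_1=A_2'-A_1,
$$

where $d$ now denotes the radial amplitude. Direct differentiation gives

$$
(N^4A_1A_2)'=N^4\Big[A_1^2+\frac{LA_2^2}{r^2}+A_1e_1+A_2d-(2H-3\psi')A_1A_2\Big].\tag{4.8}
$$

Equation (2.9), together with $r'\ge1$ and $\lambda\le4/3$, implies $|2H-3\psi'|\le2/r$. The last term in the bracket is therefore bounded by $L^{-1/2}(A_1^2+LA_2^2/r^2)$.

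Integrate Eq. (4.8) over $x$. The first two terms give $\|A/r\|^2$, and the next two are bounded by $L^{-1/2}\|A/r\|\,\mathcal D$. This yields the Hardy inequality

$$
(\sqrt L-1)\,\|A/r\|\le\mathcal D .\tag{4.9}
$$

It also holds for axial fields, for which the radial component of the curl alone has norm $\sqrt L\,\|A/r\|$.

With $\delta_\ell=\lambda/(\sqrt L-1)$, Eq. (3.12) now gives

$$
\begin{aligned}
\mathcal T&\ge c_2\|d\|^2+\frac{c_\omega}2\|{\rm curl}\,A\|^2-2K\delta_\ell\|{\rm curl}\,A\|\,\mathcal D-K_*\delta_\ell^2\mathcal D^2\\
&\ge\Big[\min\Big(c_2,\frac{c_\omega}4\Big)-\delta_\ell^2\Big(K_*+\frac{4K^2}{c_\omega}\Big)\Big]\mathcal D^2 .
\end{aligned}
$$

Hence *the star is stable in the multipole $\ell$, for both parities, if*

$$
\boxed{\;\min\Big(c_2,\frac{c_\omega}4\Big)\ \ge\ \frac{\lambda^2}{\big(\sqrt{\ell(\ell+1)}-1\big)^2}\Big(K_*+\frac{4K^2}{c_\omega}\Big)\;}\tag{4.10}
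$$

Here stability means that $\mathcal T$ and $\mathcal V$ are nonnegative, that each is bounded for all time by the initial energy, and that there is no growing mode. The condition for $\ell=2$ implies it for all higher $\ell$. For $k=0.03$, $K\ge0.2$ and $c_\omega\ge2K$, it holds whenever $\lambda\le0.58$ and $c_2\ge1.44\,\lambda^2K$.

A threshold of this order is unavoidable. Let $c_+=0$. In Eq. (4.4) take $p=0$ and $u=-KNg/2\kappa$, so that $\dot A=N\nabla g$, where $g$ is any function supported outside the star.

For $c_2=0$, the orthonormal components of $\dot{\mathcal K}_{ij}-\dot{\mathcal K}h_{ij}$ are $-KN^4\psi'^2g\,{\rm diag}(1,-1,-1)$. Turning on $c_2$ leaves $T\ddot q$ unchanged. It therefore adds $2c_2(2+3c_2)^{-1}\int_h\dot\theta^2$ to $\mathcal T_1$, with $\dot\theta$ evaluated at $c_2=0$. We obtain the exact expression

$$
\begin{aligned}
\mathcal T_1={}&\int_\gamma N^6\psi'^2\Big[\Big(\frac{c_\omega}2+2K\Big)|\nabla_\perp g|^2-\frac{K+K_*}2\,g'^2+\frac52K^2\psi'^2g^2\Big]\\
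&+\frac{2c_2}{2+3c_2}\int_\gamma N^2\Big[\nabla\cdot(N^2\nabla g)+\frac K2N^2\psi'^2g\Big]^2,
\end{aligned}\tag{4.11}
$$

where $\nabla_\perp$ is the angular gradient. The first integral is negative if $g$ oscillates rapidly enough in radius. So *every star remains unstable for all sufficiently small $c_2>0$.*

Now fix such a profile $g=g_0(r/R)Y_{\ell m}$ and let $M/R\to0$. The two integrals behave as $-C_1M^2/R^3$ and $C_2/R$, with positive constants $C_1$ and $C_2$. The star is thus unstable when $c_2<C_3(M/R)^2$, where $C_3>0$ depends only on $\ell$ and the other couplings. For weak-field stars of fixed density profile, $\lambda$ is proportional to $M/R$. The power of the compactness in Eq. (4.10) is therefore optimal.

Finally, deleting the scalar field gives Einstein-aether theory. Equations (3.10), (3.12), (4.3), (4.10) and (4.11) then hold with $\varphi=0$ and $K_*=K$. For $c_+=0$, the squared spin-1 and spin-0 speeds are $c_\omega/2K$ and $c_2(2-K)/[K(2+3c_2)]$ [18]. If neither is subluminal, then $c_\omega\ge2K$ and $c_2>K$. Equation (4.10) shows that every star with $\lambda\le0.59$ is then stable for all $\ell\ge2$.

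## V. CONCLUSION

We have removed the Cowling approximation from the nonradial oscillation problem for barotropic stars in TeVeS. The potential energy is always nonnegative, so stability is decided by the kinetic energy, through Eq. (4.3).

In Bekenstein's theory the kinetic energy is indefinite. Every static star is unstable in each polar multipole $\ell\ge2$, at least at the rate (4.7). For neutron stars this is fast enough to compete with a single $f$-mode oscillation, so the Cowling frequencies of that theory describe oscillations about an unstable equilibrium.

In the generalized theory the same stars are nonradially stable under the condition (4.10). Whether a star can be used for asteroseismology thus depends on a coupling, $c_2$, that appears neither in its structure nor in its Cowling spectrum. That spectrum measures only $\alpha$, and cannot distinguish a scalar field from a change in $K$.

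We have not treated $\ell=0$ or $\ell=1$, and the constants in our stability and instability conditions do not coincide. The exact threshold for a given star, and the complex frequencies of its stable modes, will require a numerical solution of Eqs. (3.4)–(3.6).
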